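\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem{question}{Question}
\newcommand\core{\operatorname{core}}
\newcommand\plog{\operatorname{polylog}}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}

\begin{document}
\title[Near-linear half-integral Erd\H os--P\'osa bounds]{A near-linear half-integral Erd\H os--P\'osa theorem for cycles in graphs labelled by multiple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gollin, Hendrey, Kawarabayashi, Kwon, and Oum proved a half-integral Erd\H os--P\'osa theorem for cycles whose values avoid at most $\omega$ elements in each of $m$ abelian groups. Their bound on the hitting set is at least exponential in the size $k$ of the packing. We reduce it to $O_{m,\omega}(k\log^c k)$, where $c$ is an absolute constant. This is optimal up to the value of $c$, and appears to be new even for odd cycles. As a step in the proof, we make Wollan's quartic bound for non-zero $A$-paths linear.

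We also show that the theorem does not extend to directed labellings by arbitrary groups, even in planar graphs. This disproves a conjecture of Huynh, Joos, and Wollan.
\end{abstract}
\maketitle

\section{Introduction}

Erd\H os and P\'osa~\cite{EP} showed that a graph without $k$ disjoint cycles can be made acyclic by deleting $O(k\log k)$ vertices. For odd cycles no bound exists. Reed~\cite{Reed} recovered one by asking only for a \emph{half-integral packing}, a set of cycles using each vertex at most twice. His theorem was extended to odd cycles through prescribed vertices by Kakimura and Kawarabayashi~\cite{KK}, and to non-zero cycles in group-labelled graphs by Lokshtanov, Ramanujan, and Saurabh~\cite{LRS}, by Huynh, Joos, and Wollan~\cite{HJW}, and by Thomas and Yoo~\cite{TY}.

The following setting was introduced by Gollin, Hendrey, Kawarabayashi, Kwon, and Oum~\cite{GHKKO}. Let $\Gamma=\prod_{i\in[m]}\Gamma_i$ be a product of abelian groups, and let $\Omega_i\subseteq\Gamma_i$ have at most $\omega$ elements. An element of $\Gamma$ is \emph{allowable} if its $i$-th coordinate lies outside $\Omega_i$ for every $i$. Given a labelling $\gamma\colon E(G)\to\Gamma$, the \emph{value} $\gamma(H)$ of a subgraph $H$ is the sum of its labels, and a cycle is \emph{allowable} if its value is. The main theorem of~\cite{GHKKO} gives a function $f_{m,\omega}$ such that $G$ has a half-integral packing of $k$ allowable cycles or a set of at most $f_{m,\omega}(k)$ vertices hitting all of them. Gollin, Hendrey, Kwon, Oum, and Yoo~\cite{GHKOY} later studied when the packing can be made integral.

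The function constructed in~\cite{GHKKO} satisfies $f_{m,\omega}(k)\ge12f_{m,\omega}(k-1)$. Bounds of order $k\log k$ are known for some families that have the integral Erd\H os--P\'osa property, such as cycles through prescribed vertices~\cite{PW} and cycles of length divisible by a fixed integer~\cite{CHJR}. Where half-integrality is needed, we know of no earlier polynomial bound, even for odd cycles. Our main result is near-linear. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$, and for all positive integers $m$ and $\omega$ there is a constant $C_{m,\omega}$, with the following property. For all $\Gamma_i$, $\Omega_i$, $G$, and $\gamma$ as above and every $k\ge1$, the graph $G$ has either a half-integral packing of $k$ allowable cycles, or a set of at most $C_{m,\omega}\,k(\log 2k)^c$ vertices hitting all allowable cycles.
\end{theorem}

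The exponent cannot be less than $1$ (Section~\ref{sec:lower}). We do not determine its best value. All corollaries in the introduction of~\cite{GHKKO} inherit the bound. Here is one example.

\begin{corollary}
For all integers $p$ and $q\ge2$, every graph has a half-integral packing of $k$ cycles of length $p$ modulo $q$, or a set of $O_q(k(\log2k)^c)$ vertices hitting all such cycles.
\end{corollary}

The proof needs a sharp form of Wollan's theorem on non-zero $A$-paths~\cite{Wollan}, whose bound is $50k^4$.

\begin{theorem}\label{thm:paths}
Let the edges of $G$ be labelled by an abelian group, and let $A\subseteq V(G)$. Then $G$ has $k$ disjoint $A$-paths of non-zero value, or a set of at most $400k$ vertices hitting all such paths.
\end{theorem}

In a \emph{directed labelling} the group need not be abelian, and the value of a walk is the ordered product of its labels, where an edge traversed backwards contributes the inverse of its label. Whether a cycle is \emph{non-zero}, meaning that its value is not the identity, does not depend on where it starts or on its direction. Huynh, Joos, and Wollan~\cite{HJW} proved a half-integral Erd\H os--P\'osa theorem for cycles that are non-zero in two directed labellings, and conjectured it for any fixed number of labellings. Question~2 of~\cite{GHKKO} asks for a directed version of the whole theorem. Both fail.

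\begin{theorem}\label{thm:counter}
There are an integer $m$ and groups $\Gamma_1,\dots,\Gamma_m$ with the following property. For every $t$ there is a planar graph with a directed $\Gamma_i$-labelling for each $i\in[m]$, such that the cycles that are non-zero in all $m$ labellings have no half-integral packing of size $14$ and no hitting set of size $t$.
\end{theorem}

Section~\ref{sec:prelim} collects our tools. Section~\ref{sec:discussion} outlines the main proof and presents the lower bounds, including Theorem~\ref{thm:counter}. Theorem~\ref{thm:paths} is proved in Section~\ref{sec:paths}. Sections~\ref{sec:groups} and~\ref{sec:local} give a criterion for the existence of one allowable cycle. Section~\ref{sec:network} builds a structure in which this criterion can be met many times, and Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}. We end with open problems in Section~\ref{sec:conclusion}.

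\section{Preliminaries}\label{sec:prelim}

Disjoint means vertex-disjoint. A \emph{$(Y,A)$-path} meets $Y$ only in its first vertex and $A$ only in its last. An \emph{$A$-path} has at least one edge and meets $A$ exactly in its ends. A \emph{linkage} is a set of disjoint paths, and $Y$ is \emph{linked to} $A$ if there is a linkage of $|Y|$ $(Y,A)$-paths. A \emph{fan} from $v\notin A$ to $A$ consists of three $(v,A)$-paths that are disjoint apart from $v$. Results of~\cite{GHKKO} are numbered as in its first arXiv version.

\subsection{Group-labelled graphs}
Let $\Lambda$ be a subgroup of $\Gamma$. A \emph{$\Lambda$-potential} on a vertex set $X$ is a map $p\colon X\to\Gamma/\Lambda$ with $2p=0$. A path $P$ with ends $x,y\in X$ \emph{fits} $p$ if $\gamma(P)+\Lambda=p(x)+p(y)$, and is \emph{unfit} otherwise.

\emph{Shifting} at a vertex means adding an element $\delta$ with $2\delta=0$ to the labels of all incident edges. It preserves the values of cycles, and of paths that do not end at that vertex. If we pass to $\Gamma/\Lambda$ and shift by $p(x)$ at each $x\in X$, the unfit paths become the non-zero ones. Thus every statement on non-zero $X$-paths applies also to unfit $X$-paths.

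\begin{theorem}[Chudnovsky et al.~\cite{CGGGLS}]\label{thm:directed}
A multigraph with a directed labelling has $k$ disjoint non-zero $A$-paths, or a set of at most $2k-2$ vertices hitting all of them.
\end{theorem}

\begin{lemma}[{\cite[Lemma 4.2]{GHKKO}}]\label{lem:three}
If $O$ is a non-zero cycle and there are three disjoint $(V(O),A)$-paths, then there is a non-zero $A$-path.
\end{lemma}

Let $\core(G,A)$ consist of $A$ and all vertices that have a fan to $A$. The \emph{torso} is the multigraph on $\core(G,A)$ that has, for each $\core(G,A)$-path $P$, an edge with the same ends and with label $\gamma(P)$.

\begin{lemma}\label{lem:core}
Let $K=\core(G,A)$.
\begin{enumerate}
\item Every component of $G-K$ has at most two neighbours in $K$.
\item If every $A$-path fits a $\Lambda$-potential $p$ on $A$, then $p$ extends to a $\Lambda$-potential on $K$ that is fitted by every path with both ends in $K$.
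\end{enumerate}
\end{lemma}

\begin{proof}
A component with three neighbours in $K$ contains a vertex $v$ with a fan to $K$. Any two vertices other than $v$ miss one path of this fan, and do not separate its end from $A$. So $v\in K$ by Menger's theorem, a contradiction. This proves (1). In particular, disjoint paths of the torso lift to disjoint paths of $G$, and its cycles of length at least three lift to cycles.

For (2), we may assume that $\Lambda=0$ and $p=0$. By adding isolated vertices we may assume that $|A|\ge4$. Add to the torso a zero edge between any two vertices of $A$. The result is $3$-connected. Its cycles of length at least three are zero. Indeed, a cycle with two vertices in $A$ splits into $A$-paths. Any other such cycle lifts to a cycle of $G$ that no two vertices separate from $A$, so Lemma~\ref{lem:three} applies.

The ends of any edge $e$ are joined by two internally disjoint paths of length at least two. The three cycles formed by these and $e$ show that $2\gamma(e)=0$, and that parallel edges have equal labels. Hence all closed walks are zero. Let $p(v)$ be the value of any walk from $A$ to $v$.
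\end{proof}

The next lemma is a variant of \cite[Lemma 6.2]{GHKKO}, with the same proof.

\begin{lemma}\label{lem:reroute}
Let $\cQ$ be a family of disjoint connected subgraphs, each meeting $A$. If there are $r$ disjoint non-zero $A$-paths, then there are $r$ such paths that together meet at most $3r$ members of $\cQ$.
\end{lemma}

\begin{proof}
Choose the paths with as few edges outside $\bigcup\cQ$ as possible. At most $2r$ members of $\cQ$ contain an end of a chosen path. Each other member that is met contains a path from $A$ to the union of the chosen paths.

Suppose that two such paths $L_1,L_2$ end on the same chosen path $P$. They divide it into $P_1P_2P_3$, where $L_1$ ends between $P_1$ and $P_2$. Then
\[\gamma(P)=\gamma(P_1P_2L_2)+\gamma(L_1P_2P_3)-\gamma(L_1P_2L_2),\]
so one of the three paths on the right is non-zero. It omits $P_1$ or $P_3$, and each of these has an edge outside $\bigcup\cQ$. This contradicts our choice.
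\end{proof}

\subsection{Linkages and brambles}
The following fact goes back to Conforti, Hassin, and Ravi~\cite{CHR}.

\begin{lemma}\label{lem:steal}
Let $\cQ$ be a linkage whose paths each have an end in $A$, and let $Z$ be linked to $A$. Then some linkage from $Z$ to $A$ of size $|Z|$ meets at most $|Z|$ paths of $\cQ$.
\end{lemma}

\begin{proof}
Choose the linkage with as few edges outside $\bigcup\cQ$ as possible. If it meets $Q\in\cQ$, then one of its paths ends on $Q$. Otherwise we could improve it by following $Q$ to $A$ from the last vertex of $Q$ on the linkage.
\end{proof}

A set $Y$ is \emph{well-linked} if any two subsets of $Y$ of equal size are linked to each other. Equivalently, every separation $(A,B)$ satisfies $|A\cap B|\ge\min\{|A\cap Y|,|B\cap Y|\}$. A standard consequence is that if $|Y|>3|S|$, then one component of $G-S$ contains all but at most $|S|$ vertices of $Y$. In particular, the treewidth is at least $|Y|/3-1$.

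\begin{lemma}\label{lem:tripods}
If $Y$ is well-linked and $|Y|\ge20$, then there are at least $|Y|/10$ disjoint trees, each containing three vertices of $Y$.
\end{lemma}

\begin{proof}
Take disjoint $Y_1,Y_2,Y_3\subseteq Y$ of size $\lfloor|Y|/3\rfloor$ and a linkage $\cP$ from $Y_1$ to $Y_2$. Link $Y_3$ to $Y_1$, and stop each of these paths when it first meets $\bigcup\cP$. If $d$ of them stop on $P\in\cP$, then $d+2$ vertices of $Y$ are attached along $P$, counting its ends. Consecutive triples of them give $\lfloor(d+2)/3\rfloor\ge d/3$ disjoint trees.
\end{proof}

The next lemma is in the spirit of the deletable edge lemma of~\cite{CKS}.

\begin{lemma}\label{lem:locate}
Suppose that $X$ is well-linked in $G$, but not in $G-e$ for any edge $e$. Then every well-linked set $Y$ with $|Y|\ge8$ is joined to $X$ by more than $|Y|/4$ disjoint paths.
\end{lemma}

\begin{proof}
Suppose not. Among the separations $(A,B)$ with $X\subseteq A$ and $|Y\cap A|\le|A\cap B|$, choose one of minimum order $s$, and subject to this with $A$ maximal. By Menger's theorem, $s\le|Y|/4$. So $B\setminus A$ contains at least $2s+2$ vertices of $Y$, and since $Y$ is well-linked it spans an edge $uv$.

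The graph $G-uv$ has a separation $(C,D)$ with $u\in C\setminus D$, $v\in D\setminus C$, and $|C\cap D|<\min\{|C\cap X|,|D\cap X|\}$. Put $C'=C\cup\{v\}$. Then $(C',D)$ is a separation of $G$ of order $|C\cap D|+1$. As $X$ is well-linked, $(A\cap C',B\cup D)$ has at least this order. By submodularity, $(A\cup C',B\cap D)$ has order at most $s$. The choice of $(A,B)$ implies that $|Y\cap(A\cup C')|$ exceeds this order, so $|Y\cap B\cap D|\le s$. Symmetrically $|Y\cap B\cap C|\le s$. Hence $|Y|\le3s$, a contradiction.
\end{proof}

A \emph{bramble} $\cB$ is a family of connected subgraphs, any two of which intersect or are joined by an edge. Its \emph{order} is the minimum size of a vertex set meeting all members. When $|S|$ is less than the order, $\beta(S)$ denotes the unique component of $G-S$ containing a member of $\cB$.

A \emph{path-of-sets system} of width $w$ and length $\ell$ consists of disjoint subgraphs $C_1,\dots,C_\ell$, called \emph{clusters}, and disjoint sets $A_i,B_i\subseteq V(C_i)$ of size $w$, with the following properties.
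\begin{itemize}
\item In $C_i$, both $A_i$ and $B_i$ are well-linked, and every subset of $A_i$ is linked to every subset of $B_i$ of the same size.
\item For $i<\ell$ there are $w$ paths from $B_i$ to $A_{i+1}$. All these paths are disjoint, and internally disjoint from the clusters.
\end{itemize}

\begin{theorem}[Chekuri and Chuzhoy~\cite{CC16}]\label{thm:pos}
There is a constant $c_1$ such that for $w,\ell\ge3$, every graph of treewidth at least $w(\ell\log w)^{c_1}$ contains a path-of-sets system of width $w$ and length $\ell$.
\end{theorem}

\subsection{Expanders}
For $0<\eta\le1$, a multigraph on $h$ vertices is an \emph{$\eta$-expander} if every set $U$ of at most $h/2$ vertices has at least $\eta|U|$ neighbours outside $U$. It then has diameter $O(\eta^{-1}\log h)$. Fix $\eta_0>0$ such that cubic $\eta_0$-expanders exist for all even $h\ge4$. The following pruning lemma is standard.

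\begin{lemma}\label{lem:prune}
Let $H$ be an $\eta$-expander on $h$ vertices, and let $D\subseteq V(H)$ with $|D|\le\eta^2h/100$. Then $H-D'$ is an $(\eta/2)$-expander for some $D'\supseteq D$ with $|D'|\le3|D|/\eta$.
\end{lemma}

\begin{proof}
Let $U\subseteq V(H)\setminus D$ be maximal such that $|U|\le h/2$ and $U$ has at most $\eta|U|/2$ neighbours in $H-D$. Then $|U|\le2|D|/\eta$. Put $D'=D\cup U$. If $U'$ violates the expansion of $H-D'$, then $|U'|>h/2-|U|\ge0.48h$ by maximality. The expansion of $H$ gives $\eta|U'|/2\le|D'|\le0.03\eta h$, a contradiction.
\end{proof}

In each round of the \emph{cut-matching game}, the first player splits a fixed vertex set into two equal halves, and the second chooses a perfect matching between them.

\begin{theorem}[Khandekar, Rao, and Vazirani~\cite{KRV}]\label{thm:game}
There is a constant $c_2$ such that, on any even number of vertices that is at most $w$, the first player can force the union of the matchings to be a $(1/M)$-expander after $M=\lceil c_2\log^2w\rceil$ rounds.
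\end{theorem}

\begin{theorem}[Chuzhoy and Nimavat~\cite{CN}]\label{thm:minor}
There is a constant $c_3$ such that every $\eta$-expander on $h$ vertices with maximum degree at most $d$ contains as a minor every graph $H$ with $|V(H)|+|E(H)|\le(\eta/d)^{c_3}h/(c_3\log h)$.
\end{theorem}

\subsection{Walls}
We use the terminology of~\cite{GHKKO}. A \emph{$(c,r)$-wall} $W$ is a subdivision of the elementary wall with $c$ columns and $r$ rows, and has \emph{order} $\min\{c,r\}$. Its \emph{nails} are the vertices of the elementary wall. We write $V_{\ne2}(W)$ for its set of vertices of degree $3$. Its \emph{corridors} are the $V_{\ne2}(W)$-paths in $W$. A \emph{$c$-column-slice} is the subwall formed by $c$ consecutive columns.

A \emph{$W$-handle} is a $V(W)$-path whose ends are nails of degree $2$ in the first or last column. Prolonging it along rows until it reaches a column-slice gives its \emph{row-extension} to that slice. For $Z\subseteq[m]$, the wall is \emph{$(Z,\ell)$-clean} if every path in $W$ between nails is zero in the coordinates in $Z$, and for each $i\notin Z$ every $(\ell,\ell)$-subwall has a cycle that is non-zero in coordinate $i$.

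\begin{theorem}\label{thm:walls}
The following hold.
\begin{enumerate}
\item[(W1)] \textup{(\cite{RST} and \cite[Lemma 2.8]{GHKKO})} For every $g$ there is $R$ such that for every bramble of order at least $R$ there is a $(g,g)$-wall $W$ with the following property. If $W'$ is a subwall whose nails are nails of $W$, and $|S|$ is less than the order of $W'$, then $\beta(S)$ contains a row of $W'$.
\item[(W2)] \textup{(\cite[Lemma 5.1]{GHKKO})} Let $\psi\colon\{0,\dots,m+1\}\to\mathbb N_{\ge3}$, and let $W$ be a wall of order $\psi(0)+2$. After suitable shifts, there are $Z\subseteq[m]$ and a $(Z,\psi(|Z|+1)+2)$-clean $(\psi(|Z|),\psi(|Z|))$-subwall whose nails are nails of $W$.
\item[(W3)] \textup{(\cite[Lemma 6.1]{GHKKO})} There are functions $w_0$ and $f_0$ with the following property for every abelian group. Let $c\ge3$, and let $W$ be a wall of order at least $w_0(k,c)$ whose corridors are zero. Let $\cP_1,\dots,\cP_{j-1}$ be sets of $4k$ $W$-handles, all pairwise disjoint. Suppose that $G$ has $f_0(k)$ disjoint non-zero $V_{\ne2}(W)$-paths. Then there are a $c$-column-slice $W'$ and sets $\cQ_1,\dots,\cQ_j$ of $k$ $W'$-handles, all pairwise disjoint, such that $\cQ_i$ consists of row-extensions of members of $\cP_i$ for $i<j$, and the members of $\cQ_j$ are non-zero.
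\item[(W4)] \textup{(\cite[Lemma 8.1]{GHKKO})} There is a function $g_0$, depending only on $m$ and $\omega$, with the following property. Suppose that a $(Z,\ell)$-clean wall of order at least $g_0(t,\ell)$ has a set of at most $t$ disjoint handles whose total value avoids $\Omega_i$ for all $i\in Z$. Then $G$ has an allowable cycle.
\end{enumerate}
\end{theorem}

\section{Discussion}\label{sec:discussion}

\subsection{Proof sketch}
Call a subgroup of $\Gamma$ \emph{poor} if it has no allowable element. A large wall costs a polynomial factor, so we use walls only of constant size. They show that a graph with a bramble of large constant order contains an allowable cycle, unless the values near the bramble are essentially confined to a poor subgroup.

We must then find many subgraphs meeting this criterion, using each vertex at most twice. Following Chekuri and Chuzhoy~\cite{CC15}, we play the cut-matching game in a path-of-sets system. This gives an expander built from two layers, each consisting of disjoint pieces. Routing with congestion two by such means originates with Chuzhoy and Li~\cite{CL}.

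As long as almost all edges of the expander fit a potential for some poor subgroup, we add many unfit paths to the first layer. Each round loses only a constant factor, by Theorem~\ref{thm:paths}, and the number of rounds is bounded. This is why the exponent $c$ does not depend on $m$ and $\omega$. The resulting auxiliary graph has bounded degree, so the required subgraphs can be chosen greedily, each at polylogarithmic cost.

\subsection{A lower bound}\label{sec:lower}
Label every edge by $1\in\mathbb Z$ and forbid the value $0$, so that all cycles are allowable. In a cubic graph with $h$ vertices and girth $\Omega(\log h)$, half-integral packings have size $O(h/\log h)$ and hitting sets have size $\Omega(h)$. So the bound in Theorem~\ref{thm:main} must be $\Omega(k\log k)$, as in~\cite{EP}.

\subsection{An obstruction for directed labellings}
The idea is to make a cycle non-zero only if it spirals many times around a cylinder and back. The main labelling is modelled on the relations $[a,c^jbc^{-j}]=1$ of lamplighter-type groups, where the relations with small $|j|$ do not imply the others. We write groups multiplicatively here.

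\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let
\[\Pi=\langle c,a_1,a_2,a_3,b_1,b_2,b_3\mid a_i^2=b_i^2=1\rangle,\qquad W_L=\prod_{i=1}^3(c^Lb_ic^{-L}a_i)^2.\]
Let $\zeta$ generate $\mathbb F_{16}^*$. Let $Q$ be the Heisenberg group on $\mathbb F_{16}^3$, with product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$. Let $E=Q\rtimes\langle\sigma\rangle$, where $\sigma$ has order $15$ and acts by $(x,y,z)\mapsto(\zeta x,\zeta y,\zeta^2z)$. Let $\mathcal F$ be the finite set of homomorphisms $\varphi\colon\Pi\to E$ with $\varphi(W_0)\ne1$, and put $m=|\mathcal F|+1$.

Given $t$, choose a multiple $L\ge t+3$ of $|E|$. Then $\varphi(W_L)=\varphi(W_0)\ne1$ for all $\varphi\in\mathcal F$.

Consider the group on $\mathbb F_2^{2L}\times\mathbb F_2^{2L}\times\mathbb F_2$ with product
\[(x,y,z)(x',y',z')=\Big(x+x',\,y+y',\,z+z'+\sum_{j\in\mathbb Z_{2L}}x_jy'_{j+L}\Big),\]
and let $D_L$ be its extension by the cyclic shift of the indices. The involutions $u_j=(e_j,0,0)$ and $v_j=(0,e_j,0)$ commute with one another, except for $u_i$ and $v_j$ with $j\equiv i+L$. Let $\varphi_0\colon\Pi\to D_L$ send $c$ to the shift, $a_1$ to $u_0$, $b_1$ to $v_0$, and the other generators to $1$. Then $\varphi_0(W_L)=(v_Lu_0)^2\ne1$.

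\smallskip\noindent\emph{The graph.}
Take the cylindrical grid with $13L$ rows, each a cycle of length $(t+1)(12L+12)$. The edges from the last column to the first form the \emph{seam}, and have value $c$ in this direction. Parallel to each non-seam edge in rows $1$ and $2$, add three paths of length two with values $a_1,a_2,a_3$. Do the same in the top row with $b_1,b_2,b_3$. Call these paths \emph{detours}. All other edges have value $1$. The resulting graph is planar.

Composing this labelling with $\varphi_0$ and with the members of $\mathcal F$ gives $m$ directed labellings. The groups can be taken to be $\bigoplus_LD_L$ and copies of $E$, independently of $t$. Call a cycle \emph{good} if it is non-zero in all $m$ labellings.

\smallskip\noindent\emph{No set $S$ of at most $t$ vertices hits all good cycles.}
Choose rows $R_1<\dots<R_{12L}$ that avoid $S$, other than rows $1$, $2$, and the top row. Choose $12L+12$ consecutive columns, not crossing the seam, that avoid $S$ together with the detours between them. Call them $K_1,\dots,K_{12L+12}$ from right to left.

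For $q\in[12]$, \emph{strand} $q$ starts in row $2$ and climbs $K_q$ to $R_q$. It follows $R_q$ rightwards around the cylinder to $K_{q+12}$, climbs to $R_{q+12}$, and so on. After $L$ turns it climbs $K_{q+12L}$ to the top row. The strands are disjoint: $R_p$ is crossed only in the columns $K_{p+1},\dots,K_{p+11}$, which its own strand leaves free.

In the top row, join the strands $(1,2),(3,4),\dots,(11,12)$ by detours of values $b_1,b_1,b_2,b_2,b_3,b_3$. In row $2$, join $(2,3),(4,5),\dots,(10,11)$ by detours of values $a_1,a_1,a_2,a_2,a_3$. Join strands $12$ and $1$ through row $1$, using one detour of value $a_3$. This cycle avoids $S$ and has value $W_L$, so it is good.

\smallskip\noindent\emph{Every good cycle $O$ has at least $2L$ vertices in the first column.}
As $O$ is a simple closed curve in a cylinder, the exponent sum of $c$ in its value is $0$ or $\pm1$.

Suppose that it is $\pm1$. Send $a_1$ to $(1,0,0)$, $b_1$ to $(0,1,0)$, and the other $a_i,b_i$ to the identity. We can choose the image of $c$ in $Q$ so that $O$ has trivial value: first solve modulo the centre, where the group is abelian, and then correct by a central element. This homomorphism belongs to $\mathcal F$, a contradiction.

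So $O$ lifts to a cycle $\tilde O$ in the infinite strip covering the cylinder. The copies of the seam divide the strip into \emph{periods} indexed by $\mathbb Z$, and we start $\tilde O$ in period $0$. The value of $O$ is then a product with one factor $c^ja_ic^{-j}$ or $c^jb_ic^{-j}$ for each detour used in period $j$. The translates $\tilde O+d$, $d\in\mathbb Z$, are pairwise disjoint.

We claim that the $a$-detours of $\tilde O$ lie in four consecutive periods. Suppose that it uses such detours in periods $j_1<j_2$. Choose vertices $u,v$ of row $1$ in these periods, each on $\tilde O$ or directly below a vertex of $\tilde O$. For $1\le d<j_2-j_1$, the vertices $u,u+d,v,v+d$ appear in this order on the boundary of the strip. By planarity, the connected set $V(\tilde O)\cup\{u,v\}$ meets its translate by $d$. Hence $u$ or $v$ lies on $\tilde O+d$ or $\tilde O-d$. Each vertex lies on at most one translate, so this happens for at most two values of $d$, and $j_2-j_1\le3$. The same holds for the $b$-detours.

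Let $\mu_i(T)\in\mathbb F_2[T^{\pm1}]$ be the sum of $T^j$ over all factors $c^ja_ic^{-j}$, and define $\nu_i(T)$ likewise for $b_i$. Suppose that one of these six polynomials is non-zero. By the claim, it does not vanish at $\zeta$ or $\zeta^2$, which have degree $4$ over $\mathbb F_2$. Consider the homomorphism
\[c\mapsto\sigma,\qquad a_i\mapsto(x_i,0,\alpha_i),\qquad b_i\mapsto(0,y_i,\beta_i).\]
It sends $W_0$ to $(0,0,\sum x_iy_i)$. It sends the value of $O$ to
\[\Big(\sum\mu_i(\zeta)x_i,\ \sum\nu_i(\zeta)y_i,\ z_0+\sum\mu_i(\zeta^2)\alpha_i+\sum\nu_i(\zeta^2)\beta_i\Big),\]
where $z_0$ depends only on $O$, $x$, and $y$. Two subspaces of $\mathbb F_{16}^3$ of dimension at least two are not orthogonal. So we can choose $x$ and $y$ with $\sum x_iy_i\ne0$ such that the first two coordinates vanish. We then choose $\alpha$ and $\beta$ so that the third vanishes. Again a member of $\mathcal F$ gives $O$ trivial value, a contradiction.

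Thus every factor occurs an even number of times. Since $O$ is non-zero under $\varphi_0$, the images of two factors fail to commute. Their periods differ by at least $L$. So $\tilde O$ crosses $L$ copies of the seam at least twice each, and $O$ has at least $2L$ vertices in the first column.

This column has $13L$ vertices, so a half-integral packing has at most $13$ good cycles.
\end{proof}

The same count bounds every fractional packing by $13/2$, so allowing higher congestion does not help. The labellings by $E$ can also be merged into one labelling by $E^{m-1}$, with the elements having a trivial coordinate forbidden. So \cite[Question 2]{GHKKO} has a negative answer already for two labellings and a fixed $\omega$.

\section{Packing non-zero $A$-paths}\label{sec:paths}

If every label in the torso has order at most two, then Theorem~\ref{thm:directed} applies to it. Our task is to reach this situation by deleting $O(k)$ vertices. For this we need cuts with enough spare capacity to admit six more paths.

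Let $F$ be a graph containing $A$. For $L\subseteq V(F)$, let $\partial L$ be the set of vertices of $L$ that belong to $A$ or have a neighbour outside $L$. By Menger's theorem, the maximum number of disjoint $(L,A)$-paths is $\min\{|\partial M|:M\supseteq L\}$. Call $L$ \emph{tight} if $|\partial M|>|\partial L|$ for all $M\supsetneq L$. In that case $\partial L$ is linked to $A$ by $(L,A)$-paths.

For $L\subseteq M$, we say that $L$ \emph{feeds} $M$ if $F[M]$ contains a family of paths with the following properties.
\begin{itemize}
\item Each path meets $L$ exactly in its first vertex, and exactly one path ends at each vertex of $\partial M$.
\item Each vertex of $L$ is on at most two paths, and every other vertex is on at most one.
\end{itemize}
All these paths start in $\partial L$, so $|\partial M|\le2|\partial L|$.

\begin{lemma}\label{lem:feed}
Suppose that $L$ feeds $M$.
\begin{enumerate}
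\item If $L\subseteq L'$, then $L'$ feeds $M\cup L'$.
\item If $M$ is a maximal set fed by $L$, then $M$ is tight.
\item If moreover $L$ is tight, then for every $w\in\partial M\setminus A$, the set $\partial L$ is linked to $\partial M\setminus\{w\}$ in $F[M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use trivial paths for the vertices of $\partial(M\cup L')$ in $L'$. The other vertices of $\partial(M\cup L')$ belong to $\partial M$, and we shorten their paths to start at the last vertex in $L'$. A vertex of $L$ that needs a trivial path had one before, so the multiplicities are as required.

(2) Otherwise some $M'\supsetneq M$ minimises $|\partial M'|$ among the supersets of $M$. Then $F[M']$ has disjoint paths from $M$ to all vertices of $\partial M'$, meeting $M$ only in their first vertices. Appending them to the feeding paths shows that $L$ feeds $M'$.

(3) Otherwise a set $C$ with $|C|<|\partial L|$ separates $\partial L$ from $\partial M\setminus\{w\}$ in $F[M]$. Then $C\cup\{w\}$ separates $L$ from $A$ in $F$. Since $L$ is tight, $\partial L=C\cup\{w\}$ and $w\notin C$. A non-trivial feeding path starting at $w$ would avoid $C$, so there is none. As $w\notin A$, it has a neighbour $u\notin M$. Then $L$ feeds $M\cup\{u\}$, a contradiction.
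\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
A \emph{piece} is a pair $(J,Z)$, where $J$ is a subgraph, $Z\subseteq V(J)$, $1\le|Z|\le6$, and $J-Z$ avoids $A$, with the following property. The union of $J$ with any linkage from all of $Z$ to $A$ that avoids $J-Z$ contains a non-zero $A$-path.

Given disjoint pieces $(J_1,Z_1),\dots,(J_r,Z_r)$, put $Y=\bigcup Z_i$, $B=\bigcup(V(J_i)\setminus Z_i)$, and $F=G-B$. A \emph{configuration} consists of such pieces and sets $Y\subseteq L_0\subseteq\dots\subseteq L_6\subseteq V(F)$ such that, in $F$,
\begin{itemize}
\item $Y$ is linked to $A$ and $|\partial L_0|\le|Y|$,
\item $L_{i-1}$ feeds $L_i$ for all $i\in[6]$, and
\item every neighbour of $B$ lies in $L_6$.
\end{itemize}
There is a configuration in which everything is empty. Choose one with $r$ maximum, and subject to this with $(|L_0|,\dots,|L_6|)$ lexicographically maximum. We may assume that $r<k$, since $r$ pieces yield $r$ disjoint non-zero $A$-paths.

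By Lemma~\ref{lem:feed}(1), an enlargement of one $L_i$ can be passed on to the later sets. So $L_0$ is tight with $|\partial L_0|=|Y|$, and each further $L_i$ is a maximal set fed by $L_{i-1}$. In particular, all $L_i$ are tight.

Let $G^*=F-L_6$ and $K=\core(G^*,A\setminus L_6)$. We have $|\partial L_6|\le2^6\cdot6r$, and every $A$-path of $G$ that avoids $\partial L_6$ lies in $G^*$.

\begin{claim*}
Every $K$-path $P$ in $G^*$ satisfies $2\gamma(P)=0$.
\end{claim*}

Suppose not, and let $x,y$ be the ends of $P$. We first find a new piece. If $x\notin A$, take a fan from $x$ to $A$ in $G^*$, and let $x_1,x_2$ be the neighbours of $x$ on two of its paths. Then $\{x,x_1,x_2\}$ is linked to $A$. Define $y_1,y_2$ similarly if $y\notin A$. Let $I$ consist of these at most six vertices, together with the component of $G^*-K$ containing the interior of $P$, if there is one.

By Lemma~\ref{lem:core}(1), the boundary of $I$ in $G^*$ has at most six vertices. Choose $L\supseteq I$ whose boundary $Z$ in $G^*$ is smallest, and let $J=G^*[L]$. Then $|Z|\le6$, and $Z$ is linked to $A$ in $G^*$. Each of the two triples is linked to $Z$ in $J$. So $x$ and $y$ belong to the core of the union of $J$ with any linkage from $Z$ to $A$ that avoids $J-Z$. By Lemma~\ref{lem:core}(2), this union has a non-zero $A$-path. Thus $(J,Z)$ is a piece.

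Let $F'=F-(L\setminus Z)$. We show the following for $i=6,5,\dots,0$, with boundaries taken in $F$.
\begin{quote}
There is $D_i\subseteq\partial L_i\setminus A$ with $|D_i|\le i$ such that $Z\cup(\partial L_i\setminus D_i)$ is linked to $A$ in $F'$, by paths that meet $L_i$ at most in their first vertices.
\end{quote}
For $i=6$, link $\partial L_6$ to $A$ by $(L_6,A)$-paths. Apply Lemma~\ref{lem:steal} in $G^*$ to $Z$ and the non-trivial ones among these paths, with their first vertices removed. We lose at most six paths. No path of the resulting linkage enters $L\setminus Z$, since it could leave only through another vertex of $Z$.

Now suppose that the statement holds for some $i\ge1$. If $D_i\ne\emptyset$, choose $w\in D_i$, and link $\partial L_{i-1}$ to $\partial L_i\setminus\{w\}$ in $F[L_i]$ by Lemma~\ref{lem:feed}(3). If $D_i=\emptyset$, link $\partial L_{i-1}$ to $\partial L_i$ in $F[L_i]$ by tightness. These paths meet $L_{i-1}$ only in their first vertices, because every vertex of $\partial L_{i-1}$ starts one. Those starting in $A$ are trivial. At most $i-1$ of them end in $D_i$, and we let $D_{i-1}$ consist of their first vertices. The others can be continued to $A$, as required.

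Since $Y$ is linked onto $\partial L_0$ in $F[L_0]$, it follows that $Y\cup Z$ is linked to $A$ in $F'$. Add the piece $(J,Z)$, and replace each $L_i$ by $L_i\cup Z$, using trivial feeding paths for $Z$. This is a configuration with $r+1$ pieces, and the claim follows.

By the claim, the labelling of the torso of $G^*$ can be regarded as a directed labelling. By Theorem~\ref{thm:directed} and Lemma~\ref{lem:core}(1), either $G^*$ has $k$ disjoint non-zero $A$-paths, or $2k-2$ vertices hit them all. Adding $\partial L_6$ gives a hitting set in $G$ of size at most $386(k-1)$.
\end{proof}

\section{Poor subgroups of products of abelian groups}\label{sec:groups}

Put $n=m\omega$. By Zorn's lemma, every poor subgroup lies in a maximal one. The results of this section hold, with the same constants, for the product of any subset of the factors.

\begin{lemma}\label{lem:ladder}
There is $N=N(m,\omega)$ with the following property. There are no maximal poor subgroups $\Lambda_1,\dots,\Lambda_N$ and elements $g_1,\dots,g_N$ such that $g_j\notin\Lambda_j$ for all $j$, and $g_i\in\Lambda_j$ for all $i<j$.
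\end{lemma}

\begin{proof}
Neumann~\cite{Neumann} proved that if a group is covered irredundantly by at most $n$ cosets, then the intersection of the corresponding subgroups has index at most some $\iota(n)$. A maximal poor subgroup $\Lambda$ is covered by the at most $n$ cosets on which a given coordinate takes a given forbidden value. Let $I$ be the set of coordinates occurring in an irredundant subcover, and let $\pi_I$ be the projection to them. Then $|\pi_I(\Lambda)|\le\iota(n)$. Also $\Lambda+\ker\pi_I$ is poor, so $\ker\pi_I\subseteq\Lambda$.

Suppose that $\Lambda_{j_1},\dots,\Lambda_{j_t}$ have the same set $I$, where $j_1<\dots<j_t$. For $0\le s<t$, the groups $\pi_I\langle g_{j_1},\dots,g_{j_s}\rangle$ form a strictly increasing chain in $\pi_I(\Lambda_{j_t})$. So $2^{t-1}\le\iota(n)$, and $N=2^m(\lceil\log\iota(n)\rceil+2)$ suffices.
\end{proof}

The lemma bounds the following \emph{greedy procedure}. As long as the elements chosen so far generate a poor subgroup, extend it to a maximal poor subgroup and choose an element outside the latter. The procedure makes fewer than $N$ choices.

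The next proof adapts an idea of Balister et al.~\cite{BBMST} on coverings by arithmetic progressions.

\begin{lemma}\label{lem:sums}
Suppose that no subsequence of a finite sequence over $\Gamma$, including the empty one, has an allowable sum. Then some maximal poor subgroup contains all but fewer than $4^nN$ of its terms.
\end{lemma}

\begin{proof}
Suppose not. The greedy procedure gives $4^n$ disjoint subsequences $B_j$ such that each $\langle B_j\rangle$ contains an allowable element $h_j$.

A Haar-random character of an abelian group is non-trivial on a given non-zero element with probability at least $1/2$. So for each $i\in[m]$ and $a\in\Omega_i$ in turn, we can choose a character $\chi_{i,a}$ of $\Gamma_i$ with $\chi_{i,a}(\pi_i(h_j)-a)\ne1$ for at least half of the remaining indices $j$, and discard the others. After renumbering, the function
\[P(g)=\prod_{i\in[m]}\prod_{a\in\Omega_i}\big(\chi_{i,a}(\pi_i(g)-a)-1\big)\]
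is non-zero at $h_1,\dots,h_{2^n}$. It vanishes at all elements that are not allowable. It is a linear combination of at most $2^n$ characters, so its translates span a space of dimension at most $2^n$.

Let $V_j$ be the span of the translates of $P$ by sums of subsequences of $B_1\cup\dots\cup B_j$. All functions in $V_j$ vanish at $0$. Since $\dim V_0=1$, we have $V_j=V_{j-1}$ for some $j\in[2^n]$. This finite-dimensional space is invariant under translation by each term of $B_j$, and hence by $\langle B_j\rangle$. It therefore contains $g\mapsto P(g+h_j)$, which does not vanish at $0$. This is a contradiction.
\end{proof}

\section{From brambles to cycles}\label{sec:local}

Given a bramble and a set $S$, call a vertex $v$ \emph{$S$-central} if $v\in\beta(S\cup S')$ for every set $S'$ of at most two vertices other than $v$. The following lemma extracts a structural statement from the method of~\cite{GHKKO}.

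\begin{lemma}\label{lem:local}
There are constants $s$ and $R>s+2$, depending only on $m$ and $\omega$, with the following property. Suppose that a $\Gamma$-labelled graph $U$ has a bramble of order at least $R$ and no allowable cycle. Then there are a poor subgroup $\Lambda$, a set $S$ with $|S|\le s$, and a $\Lambda$-potential on the $S$-central vertices that is fitted by every path of $U-S$ between two such vertices.
\end{lemma}

\begin{proof}
Put $k_j=4^{n+N+1-j}N^2$ for $j\in[N]$, and $s=400\max_jf_0(k_j)$. Let $\psi(m+1)=3$. For $z=m,\dots,0$, define
\[d_N=\max\{s+3,\,g_0(Nk_1,\psi(z+1)+2)\},\qquad d_{j-1}=\max\{d_j,\,w_0(k_j,d_j)\},\]
and $\psi(z)=\max\{d_0,\psi(z+1)\}$. Take $R$ from (W1) for $g=\psi(0)+2$.

By (W1) and (W2), we obtain $Z\subseteq[m]$ and a $(Z,\psi(|Z|+1)+2)$-clean wall $W_0$ of order $\psi(|Z|)$. The shifts are harmless, since they can be absorbed into the potential. We use the numbers $d_j$ for $z=|Z|$. Let $\Gamma_Z=\prod_{i\in Z}\Gamma_i$. Row-extension preserves the values of handles in $\Gamma_Z$.

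Suppose that for some $j\in[N]$ we have a column-slice $W_{j-1}$ of order at least $d_{j-1}$, with $j-1$ families of $4k_j$ handles, all pairwise disjoint. By (W4), no set of these handles has a total value that is allowable in $\Gamma_Z$. By Lemma~\ref{lem:sums}, some maximal poor subgroup $\Lambda_j$ of $\Gamma_Z$ contains the values of all but fewer than $4^nN$ of them. Its preimage $\Lambda$ in $\Gamma$ is poor and contains the values of all corridors.

Put $A=V_{\ne2}(W_{j-1})$. Suppose first that a set $S$ of at most $s$ vertices hits all $A$-paths with value outside $\Lambda$. By (W1) and Menger's theorem, every $S$-central vertex lies in $\core(U-S,A\setminus S)$. Lemma~\ref{lem:core} then gives the required potential.

Otherwise Theorem~\ref{thm:paths} gives $f_0(k_j)$ disjoint $A$-paths with values outside $\Lambda$. Applying (W3) to $\Gamma/\Lambda$, we obtain a $d_j$-column-slice $W_j$ with $j$ families of $k_j$ handles. The values of the new family lie outside $\Lambda_j$.

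If this happens for all $j\in[N]$, we end with $N$ families of $k_N>4^nN^2$ handles. The $i$-th family then has a handle whose value $g_i\in\Gamma_Z$ lies in $\Lambda_j$ for all $j>i$. As $g_i\notin\Lambda_i$, this contradicts Lemma~\ref{lem:ladder}.
\end{proof}

\section{Adding handles to an expander}\label{sec:network}

This section and the next prove the following proposition.

\begin{proposition}\label{prop:bramble}
There are an absolute constant $c'$ and a constant $C'$ depending on $m$ and $\omega$ with the following property. If $G$ has a bramble of order at least $C'k(\log2k)^{c'}$ whose members each contain an allowable cycle, then $G$ has a half-integral packing of $k$ allowable cycles.
\end{proposition}

We may assume that $G$ has no $k$ disjoint allowable cycles. We write $\plog w$ for a quantity bounded by $C(\log w)^a$, where $a$ is absolute and $C$ depends only on $m$ and $\omega$. All other implicit constants also depend only on $m$ and $\omega$.

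We work with a large integer $w$. The only requirement on it will be that $w/k$ exceeds some quantity of the form $\plog w$. Put
\[t=\max\{R,3s+9\},\quad M=\lceil c_2\log^2w\rceil,\quad \ell=(t+1)M+3,\quad \theta=\lceil3w(\ell\log w)^{c_1}\rceil+3.\]
As $\theta=w\plog w$, it suffices to treat a bramble $\cB$ of order at least $\theta$.

\subsection{The initial network}

\begin{lemma}\label{lem:system}
The graph $G$ has a path-of-sets system of width $w$ and length $\ell$ such that, whenever $|S|<w/20$, the component $\beta(S)$ contains all but at most $|S|$ vertices of $A_2$.
\end{lemma}

\begin{proof}
Let $X$ be a smallest set meeting all members of $\cB$. For $|S|<\theta$, the set $S\cup(X\cap V(\beta(S)))$ also meets all members. So $\beta(S)$ contains all but at most $|S|$ vertices of $X$. It follows that a subset $X_0\subseteq X$ of size $\theta$ is well-linked.

Let $G^-$ be an edge-minimal subgraph in which $X_0$ is well-linked, and apply Theorem~\ref{thm:pos} to it. By Lemma~\ref{lem:locate}, there are more than $w/4$ disjoint paths between $X_0$ and $A_2$. Let $|S|<w/20$. One component of $G^--S$ contains all but at most $|S|$ vertices of $A_2$. Since $3|S|<w/4$, one of the paths avoids $S$ and joins this component to $\beta(S)$.
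\end{proof}

Fix $w$ disjoint \emph{horizontal} paths from $B_1$ to $A_\ell$, composed of the paths between clusters and of a linkage from $A_i$ to $B_i$ in each intermediate cluster.

Apply Lemma~\ref{lem:tripods} to $B_1$ in $C_1$. Make each tree minimal on its three vertices, and prolong it from them along horizontal paths to $A_2$. This gives at least $w/10$ disjoint subdivisions of $K_{1,3}$ with leaves in $A_2$. We call them \emph{claws}, and their branch vertices \emph{roots}.

Choose one of the three horizontal paths of each claw. Apply Lemma~\ref{lem:tripods} in $C_\ell$ to the ends of the chosen paths, and prolong the trees backwards to $B_2$ in the same way. This gives at least $w/100$ disjoint subdivisions of $K_{1,3}$ with leaves in $B_2$. We call them \emph{spiders}, and discard one if their number is odd. A spider has a \emph{centre} and three \emph{arms}, which we number modulo $3$. Its \emph{body} is the spider without its leaves. Its \emph{guide} is obtained by continuing one arm along its horizontal path and into the claw, up to the root. The guides are disjoint trees.

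We note two consequences of the construction.
\begin{enumerate}
\item[(F1)] If $|S|<w/20$, then $\beta(S)$ contains all but at most $2|S|$ roots.
\item[(F2)] If $X$ is a set of centres, then any at most $|X|/3$ roots have pairwise disjoint fans to $X$, in the union of the claws, the cluster $C_2$, and the spiders centred in $X$.
\end{enumerate}
Here (F1) follows from Lemma~\ref{lem:system}. For (F2), link the leaves of the claws through $C_2$ to leaves of distinct spiders.

Divide $C_3,\dots,C_{\ell-1}$ into \emph{blocks} $0,\dots,t$, each of $M$ consecutive clusters. On any even set of spiders we can play the cut-matching game in block $b$, using one cluster $C_i$ for each round. Represent each spider by the vertex of $A_i$ on its arm number $b$, and join the two halves by a linkage in $C_i$. We call its paths \emph{links}. By Theorem~\ref{thm:game}, the links of the block can be made to form the edges of a $(1/M)$-expander $\Phi_b$ of maximum degree $M$ on the given spiders. Each block will be used only once, so all links are pairwise disjoint.

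For now, we construct only $\Phi_0$, on all spiders. By Theorem~\ref{thm:minor}, it has as a minor a cubic $\eta_0$-expander $H$ on $h\ge w/\plog w$ vertices. Identify each vertex of $H$ with the centre of one spider in its branch set, and call these centres \emph{anchors}. For each edge $xy$ of $H$, fix a path $P_{xy}$ from $x$ to $y$ in $G$ that uses only the bodies of the spiders in the two branch sets and the links between them.

\subsection{Adding handles}
Let $\cS$ be a set of spiders, and let $X$ be a set of anchors whose branch sets are contained in $\cS$. Obtain $G[\cS,X]$ from $G$ in two steps. First delete the bodies of the spiders in $\cS$ that are not centred in $X$. Then, for each spider centred in $X$, delete all edges that meet its body but do not belong to it. An $X$-path in $G[\cS,X]$ meets no body of a spider in $\cS$, apart from the two at its ends.

An \emph{$\eta$-state} is a triple $(\cS,X,\cC)$ such that $H[X]$ is an $\eta$-expander and $\cC$ is a set of disjoint $X$-paths in $G[\cS,X]$. We call the members of $\cC$ \emph{handles}.

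\begin{lemma}\label{lem:extend}
For every $\eta$ there is $K$ with the following property. Let $(\cS,X,\cC)$ be an $\eta$-state with $|X|\ge h/2$. Let $\Lambda$ be poor, let $p$ be a $\Lambda$-potential on $X$, and let $k\le r\le h/K$. Then there is an $(\eta/2)$-state $(\cS',X',\cC')$ such that $X'\subseteq X$, $|X\setminus X'|\le Kr$, and $\cC'$ consists of all but at most $Kr$ members of $\cC$ together with $r$ paths that do not fit $p$.
\end{lemma}

\begin{proof}
It suffices to find $\cS'\subseteq\cS$ and $X'\subseteq X$ such that $|X\setminus X'|=O(r/\eta)$, the graph $H[X']$ is an $(\eta/2)$-expander, and $G[\cS',X']$ has $r$ disjoint unfit $X'$-paths. Indeed, the old handles with both ends in $X'$ lie in $G[\cS',X']$. By Lemma~\ref{lem:reroute}, we may choose the new paths to meet at most $3r$ of them, and we discard those. Taking $K$ large ensures all the size conditions needed below.

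Let $G_1=G[\cS,X]$. If $G_1$ has $r$ disjoint unfit $X$-paths, we are done. Otherwise Theorem~\ref{thm:paths} gives a set $S_1$ of at most $400r$ vertices hitting all of them. Let $T$ be the set of roots in $\core(G_1-S_1,X\setminus S_1)$. By (F2), at most $400r$ roots lie outside $T$. Lemma~\ref{lem:core} extends $p$ to this core. Let $q$ be the restriction of the extension to $T$, and put $r'=1600r+1$.

\begin{claim*}
The graph $G$ has $r'$ disjoint $T$-paths that do not fit $q$.
\end{claim*}

Otherwise a set $S^0$ of at most $400r'$ vertices hits all such paths. For $i=1,\dots,k$, take an allowable cycle $O_i$ in $\beta(S^{i-1})$. Its value is not in $\Lambda$. By Lemma~\ref{lem:three} and Menger's theorem, we can add at most two vertices to $S^{i-1}$ to get a set $S^i$ separating $O_i$ from $T$. By (F1), $\beta(S^i)$ meets $T$, so it is disjoint from $O_i$. Thus $O_1,\dots,O_k$ are disjoint, contrary to our assumption. This proves the claim.

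By Lemma~\ref{lem:reroute}, there is a set $\cP$ of $r'$ such paths that meets at most $3r'$ of the guides whose root is in $T$. Let $\cS'$ consist of the spiders in $\cS$ whose guide has its root in $T$ and avoids $\cP$. Then $|\cS\setminus\cS'|=O(r)$. Delete from $X$ the anchors whose branch set is not contained in $\cS'$, and apply Lemma~\ref{lem:prune} to obtain $X'$. The graph $G_2=G[\cS',X']$ contains all paths of $\cP$.

Suppose that $G_2$ has no $r$ disjoint unfit $X'$-paths. Then a set $S_2$ of at most $400r$ vertices hits them all. By (F2), the ends of the paths in $\cP$ have pairwise disjoint fans to $X'$, and these fans lie in both $G_1$ and $G_2$. Each vertex is on at most one path of $\cP$ and at most one fan. As $r'>2|S_1\cup S_2|$, some $P\in\cP$ avoids $S_1\cup S_2$ together with its two fans.

Lemma~\ref{lem:core} extends $p$ to $\core(G_2-S_2,X'\setminus S_2)$, which contains the ends of $P$, and $P$ fits this extension. A path of either fan fits both this extension and the one in $G_1-S_1$. So the two extensions agree at the ends of $P$. Hence $P$ fits $q$, a contradiction.
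\end{proof}

The \emph{network} of a state is the multigraph on $X$ whose edges are the paths $P_{xy}$ for $xy\in E(H[X])$ and the handles. Each edge has the value of the corresponding path. The maximum degree is at most $4$.

\begin{lemma}\label{lem:robust}
There are an integer $\rho=\Theta(h)$ and a state $(\cS,X,\cC)$ with $|X|\ge h/2$ such that, for every poor subgroup $\Lambda$ and every $\Lambda$-potential on $X$, more than $\rho$ edges of the network are unfit.
\end{lemma}

\begin{proof}
Let $\eta_j=\eta_0/2^j$, and let $K$ satisfy Lemma~\ref{lem:extend} for $\eta_0,\dots,\eta_{N-1}$. Choose a constant $\kappa$ that is large in terms of $K$, $N$, and $1/\eta_N$. Put $\rho=\lfloor h/\kappa^{N+1}\rfloor$ and $r_j=\kappa^{N+1-j}\rho$. By the choice of $w$, we have $\rho\ge k$.

State $0$ consists of all spiders, all anchors, and no handles. Suppose that state $j-1$, with anchor set $X_{j-1}$, does not have the required property. Then at most $\rho$ of its edges are unfit for some $\Lambda_j$-potential $p_j$, where we may take $\Lambda_j$ to be a maximal poor subgroup. Apply Lemma~\ref{lem:extend} with $r=r_j$ to obtain state $j$. Fewer than $h/2$ anchors are lost in total.

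Suppose that we reach state $N$, and fix $i\in[N]$. Let $D_i\subseteq X_i$ consist of $X_i\setminus X_N$ and all vertices of $X_i$ that, for some $j\in[N]$, are an end of an edge of state $j-1$ not fitting $p_j$. Then
\[|D_i|\le K\sum_{j>i}r_j+2N\rho\le(2K+2N)r_i/\kappa.\]
By Lemma~\ref{lem:prune}, $H[X_i]-D_i$ has a connected subgraph $H_i$ that misses fewer than $r_i/2$ vertices of $X_i$. Fewer than half of the $r_i$ handles added in step $i$ are discarded later. So one of them survives to state $N$ and has both ends in $H_i$.

Complete this handle to a cycle of the network by a path in $H_i$, and let $g_i$ be the value of the cycle. All its edges fit $p_j$ for $j>i$, and all but the handle fit $p_i$. Since $2p_j=0$, we have $g_i\in\Lambda_j$ for $j>i$ and $g_i\notin\Lambda_i$. This contradicts Lemma~\ref{lem:ladder}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Proposition~\ref{prop:bramble}]
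Let $(\cS,X,\cC)$ and $\rho$ be as in Lemma~\ref{lem:robust}, and let $\Psi$ be the network. Put $\varepsilon=\rho/(10h)$, which is bounded below by a positive constant. A \emph{witness} is either a cycle of $\Psi$ of length at most $2\log_{1+\varepsilon}h+1$, or a single edge of $\Psi$. Its \emph{weight} is the value of the cycle, or twice the value of the edge. If all edges of a witness fit a $\Lambda$-potential, then its weight lies in $\Lambda$.

\begin{claim*}
If $|D|\le\rho/10$ and $\Lambda$ is poor, then $\Psi-D$ has a witness with weight outside $\Lambda$.
\end{claim*}

Suppose not. We use the standard ball-growing argument. Take a vertex of $\Psi-D$, and the smallest ball around it whose set of outside neighbours has at most $\varepsilon$ times its size. Its radius is at most $\log_{1+\varepsilon}h$. Remove the ball, discard its neighbours, and repeat in the remaining graph. At most $\varepsilon h=\rho/10$ vertices are discarded.

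In each ball, let $p(x)$ be the value modulo $\Lambda$ of the path to $x$ in a breadth-first search tree. Put $p=0$ elsewhere. By our supposition, $p$ is a $\Lambda$-potential that is fitted by every edge inside a ball. So at most $4(\rho/10+\rho/10)<\rho$ edges are unfit, contradicting Lemma~\ref{lem:robust}. This proves the claim.

We now construct the expanders $\Phi_1,\dots,\Phi_t$ on $\cS$. If $|\cS|$ is odd, we omit one spider and regard it as \emph{used}. For $\cT\subseteq\cS$, let $U(\cT)$ be the union of the bodies of the spiders in $\cT$, the links between these spiders, and the handles between their centres.

For pairwise disjoint sets $\cT$, each vertex of $G$ lies in at most two of the graphs $U(\cT)$. Indeed, the links are pairwise disjoint, and bodies and handles belonging to different sets are disjoint. It therefore suffices to find $2k$ disjoint sets $\cT$ such that each $U(\cT)$ contains an allowable cycle, since at least $k$ of these cycles are then distinct.

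We find the sets one at a time, each of size $\plog w$. Let $\cU$ be the set of spiders used so far. By the choice of $w$, we may assume that $|\cU|\le\rho/(1000tM^2)$. For $b\in[t]$, Lemma~\ref{lem:prune} gives a $(1/2M)$-expander $\Phi'_b\subseteq\Phi_b-\cU$ that misses at most $3M|\cU|$ vertices of $\Phi_b$.

Let $D$ be the set of anchors in $X$ whose branch set has more than $100w/\rho$ spiders, or has a spider missing from some $\Phi'_b$. Then $|D|\le\rho/20$. By the claim and the greedy procedure of Section~\ref{sec:groups}, the graph $\Psi-D$ contains $2s+1$ \emph{batches} of fewer than $N$ witnesses each, such that all the witnesses are disjoint and the weights in each batch generate a subgroup that is not poor.

Let $Y\subseteq X\setminus D$ consist of the vertices of these witnesses and $t$ further anchors, so that $|Y|=O(\log w)$. For each $b\in[t]$, choose a tree $T_b$ in $\Phi'_b$ with $O(M\log^2w)$ vertices that contains the spiders centred in $Y$. Let $\cT$ be the union of the branch sets of $Y$ and the vertex sets of the trees $T_b$. Then $\cT$ avoids $\cU$, and $|\cT|=\plog w$. It remains to show that $U=U(\cT)$ contains an allowable cycle.

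Let $K_b\subseteq U$ consist of the links of $T_b$ and, for each spider of $T_b$, the segment of its arm number $b$ that runs through block $b$. The graphs $K_1,\dots,K_t$ are connected and pairwise disjoint, and $K_b$ meets arm number $b$ of every spider centred in $Y$. So the unions of one $K_b$ with the body of one such spider form a bramble in $U$ of order at least $t\ge R$.

Suppose that $U$ has no allowable cycle. Let $\Lambda$, $S$, and a potential be given by Lemma~\ref{lem:local} for this bramble. For each batch, consider $U(\cT')$, where $\cT'$ is the union of the branch sets of its vertices. Each vertex lies in at most two of these $2s+1$ graphs, so $S$ avoids one of them. Fix the corresponding batch.

Every anchor $x$ of this batch is $S$-central. Indeed, let $S'$ consist of at most two vertices other than $x$. One arm of the body containing $x$ avoids $S\cup S'$. As $\lfloor t/3\rfloor>s+2$, this arm meets some $K_b$ that avoids $S\cup S'$, and this $K_b$ lies in $\beta(S\cup S')$.

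Consequently all edges of the batch fit the potential, and all its weights lie in the poor subgroup $\Lambda$. This contradicts the choice of the batches.
\end{proof}

The last step is a halving argument, of the kind used in~\cite{CC13}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu(G)$ be the maximum size of a half-integral packing of allowable cycles. Choose $C$ such that, for all $\nu\ge1$, the order required in Proposition~\ref{prop:bramble} for $k=\nu+1$ is at most $\theta_\nu=C\nu(\log2\nu)^{c'}$. We show by induction on $\nu=\nu(G)$ that there is a hitting set of size at most $C\nu(\log2\nu)^{c'+1}$. For $\nu=0$ the empty set will do, so let $\nu\ge1$.

Suppose that for every $S$ with $|S|<\theta_\nu$, some component $G'$ of $G-S$ has $\nu(G')>\nu/2$. Any two such components intersect, so they form a bramble of order at least $\theta_\nu$. Each contains an allowable cycle. Proposition~\ref{prop:bramble} then gives $\nu(G)\ge\nu+1$, a contradiction.

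So for some $S$ with $|S|<\theta_\nu$, every component $G_i$ of $G-S$ has $\nu(G_i)\le\nu/2$. We also have $\sum_i\nu(G_i)\le\nu$. By induction, $G$ has a hitting set of size at most
\[C\nu(\log2\nu)^{c'}+C\nu(\log2\nu)^{c'}(\log2\nu-1)=C\nu(\log2\nu)^{c'+1}.\qedhere\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} determines the half-integral Erd\H os--P\'osa function for allowable cycles up to a power of $\log k$. Our proof loses logarithmic factors in the path-of-sets system, in the cut-matching game, and in the final recursion, and we have not been able to avoid these losses.

\begin{question}
Does Theorem~\ref{thm:main} hold with $c=1$, at least for odd cycles?
\end{question}

The number of labellings in Theorem~\ref{thm:counter} is large, and we made no attempt to minimise it. By~\cite{HJW}, at least three are needed.

\begin{question}
Do the cycles that are non-zero in three directed labellings satisfy a half-integral Erd\H os--P\'osa theorem?
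\end{question}

Finally, our counterexample depends on commutators, and so leaves the following case of \cite[Question 2]{GHKKO} open.

\begin{question}
Does a half-integral Erd\H os--P\'osa theorem hold for allowable cycles under directed labellings by abelian groups?
\end{question}

\end{document}
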